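# Parsimonious Tensor Response Regression without Separable Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Envelope methods for a tensor response gain efficiency by learning the material subspaces from the error covariance. Their theory assumes that this covariance is a Kronecker product. We remove that assumption for Gaussian errors, in the setting where the number of voxels $D$ is at least the number of subjects $n$. Let $r$ be the largest mode dimension, $p$ the number of predictors, $\lambda$ the size of the coefficient tensor, and $\gamma$ a gap between the material and immaterial variation. For fixed tensor order and envelope dimensions, we show that the minimax risk is of order
$$\min\Big\{\lambda^2,\ \ \frac{p+r}{n},\ \ \frac{p+\log r}{n}+\frac{\lambda^2r^2}{n^2\gamma^2}\Big\}.$$
An unrestricted covariance has about $D^2/2$ parameters, yet about $r/\gamma$ subjects are necessary and sufficient to exploit it. Past that point the envelopes can be estimated at the rate $r/(n\gamma)$, faster than root-$n$. A tuning-free polynomial-time estimator attains the third term. Over an explicit range of signal strengths, a refinement of it is asymptotically equivalent to the oracle that knows both the covariance and the envelopes.

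## 1 Introduction

Imaging studies record a large array on each of a modest number of subjects. In the attention deficit study analyzed by Li and Zhang (2017), about 700 subjects each contribute a $30\times36\times30$ image. The sample size is far above the length of any side of the image, and far below its 32,400 voxels. To regress such a response on covariates, Li and Zhang proposed a *generalized sparsity principle*: along every mode, some linear combinations of the response depend neither on the covariates nor on the remaining combinations. The remaining combinations span the *envelopes*.

The principle itself does not ask that the covariance be separable, that is, a Kronecker product over the modes. Separability is added so that the covariance can be estimated. It is a severe restriction, since it makes all slices of the image share one correlation pattern. This article asks whether the envelope gain survives without it, and how many subjects are then needed.

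Three lines of research are related. The first is envelope regression. The likelihood method of Cook, Li and Chiaromonte (2010) allows an arbitrary covariance, but needs more subjects than responses. The matrix and tensor versions (Li and Zhang, 2017; Ding and Cook, 2018) assume separability, and so does the high-dimensional theory of Wang, Zhang and Mai (2023). Weaker forms of separability have been studied for covariance modeling (Lynch and Chen, 2018; Masak, Sarkar and Panaretos, 2023).

The second line uses only the low rank of the coefficient tensor (Rabusseau and Kadri, 2016; Zhang and Xia, 2018). The subspaces must then be learned from the signal, at a cost of order $r/n$ in risk. For cubic tensors of order three, the known efficient algorithms also need a squared signal of order $\sqrt D/n$, and Zhang and Xia gave evidence that this is unavoidable under white noise.

The third line finds the block structure of given matrices from the small eigenvalues of a commutator operator (Maehara and Murota, 2011; Moudgalya and Motrunich, 2023; Thornton, 2026). We borrow this operator. Our difficulty is that it is built from a covariance matrix that cannot be estimated.

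The article makes four contributions. First, we show that the commutator operator can be estimated in operator norm at the rate $r/n$, with no logarithmic factor and no structural assumption. Second, we give a polynomial-time algorithm that turns this estimate into a list of subspaces, one of which is close to the envelope. The algorithm covers separable and nonseparable covariances alike and needs no lower bound on the signal. Third, we determine the minimax risk, up to constants, simultaneously in $n,p,r,\lambda$ and $\gamma$. Fourth, we obtain confidence intervals with the oracle variance. To our knowledge, none of these was previously available for an unrestricted covariance with $n\le D$.

Several techniques are adapted from elsewhere. Estimating quadratic functionals of a covariance from distinct observations follows Chen, Zhang and Zhong (2010). Our moment calculation is in the tradition of Haagerup and Thorbjørnsen (1999) and Buchholz (2001). Rounding by a Gaussian matrix that is unusually large in a hidden direction comes from tensor decomposition (Ma, Shi and Steurer, 2016; Schramm and Steurer, 2017). Fitting a Lindblad generator by convex optimization is used in quantum tomography (Onorati, Kohler and Cubitt, 2023).

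Section 2 sets the notation. Section 3 introduces the model and the gap, Section 4 the estimators, and Section 5 the theorems. Section 6 is a discussion. The Supplementary Materials contain all proofs.

## 2 Preparations

### 2.1 Tensor notations and operations

We identify $\mathbb R^{r_1\times\cdots\times r_m}$ with $\mathbb R^D$, where $D=\prod_k r_k$, and put $r=\max_k r_k$ and $d_k=D/r_k$. The mode-$k$ matricization of a tensor $B$ is $B_{(k)}$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\langle\cdot,\cdot\rangle$ for the Frobenius inner product.

An $r_k\times r_k$ matrix $A$ acts on $\mathbb R^D$ along mode $k$, and we denote this action by the same letter. Thus $[A,\Sigma]=A\Sigma-\Sigma A$ makes sense for a $D\times D$ matrix $\Sigma$. The norm $\|A\|_F$ always refers to the $r_k\times r_k$ matrix.

All projections are orthogonal. Given one projection $P_k$ for each mode, we put $Q_k=I-P_k$ and write $\mathbf P$ for their product on $\mathbb R^D$. It acts on a coefficient tensor slice by slice. For two such products, telescoping gives
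$$\|\mathbf\Pi-\mathbf P\|\le\sum_k\|\Pi_k-P_k\|_F.\tag{1}$$

### 2.2 Tensor envelope model

The regression model is
$$Y_i=B\,\bar\times_{(m+1)}X_i+\varepsilon_i,\qquad \varepsilon_i\overset{\text{iid}}{\sim}N(0,\Sigma),\qquad i=1,\dots,n,\tag{2}$$
where $X_i\in\mathbb R^p$ and $B\in\mathbb R^{r_1\times\cdots\times r_m\times p}$. The generalized sparsity principle asks for projections $P_k$ such that, for each $k$, the law of $Q_kY$ is free of $X$ and $Q_kY$ is independent of $P_kY$ given $X$. For Gaussian errors this is the same as
$$Q_kB=0,\qquad [P_k,\Sigma]=0,\qquad k=1,\dots,m.\tag{3}$$
The envelopes are the ranges of the smallest such projections. Our results apply to any projections satisfying (3). We denote their ranks by $u_k\ge1$ and put $u=\max_k u_k$.

## 3 Models

### 3.1 Unrestricted covariance

We assume (2) and (3), and impose no factorization on $\Sigma$. The design is fixed and normalized by $\sum_iX_iX_i^T=nI_p$. Throughout,
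$$m\ge2,\qquad r_k\ge4u_k,\qquad \|\Sigma\|\le1,\qquad 2p+2\le n\le D.$$
The bound on $\|\Sigma\|$ only fixes the unit of measurement, and the estimators of Section 4 do not use it. The constants $c,C>0$ depend only on $m$ and $u$.

The least squares estimator is $\widehat B=B+Z/\sqrt n$, where the $p$ slices of $Z$ are independent $N(0,\Sigma)$. An orthonormal basis of the residual space gives $n-p$ further independent $N(0,\Sigma)$ tensors $\xi_i$, independent of $Z$.

Since $\mathbf P$ commutes with $\Sigma$, generalized least squares with $\Sigma$ and the $P_k$ known reduces to
$$\widehat B_{\rm or}=\mathbf P\widehat B.$$
We call this the oracle estimator. Its risk is $p\,{\rm tr}(\mathbf P\Sigma)/n\le pu^m/n$.

### 3.2 Envelope gap

**Definition 1.** The mode-$k$ *Laplacian* $L_k$ is the self-adjoint operator on $\mathbb R^{r_k\times r_k}$ with
$$\langle A,L_kA\rangle=\frac1{2d_k}\|[A,\Sigma]\|_F^2.$$
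The *envelope gap* is
$$\gamma_k=\min\{\langle A,L_kA\rangle:\ A=Q_kAP_k,\ \|A\|_F=1\}.$$

The gap measures how quickly the material and immaterial parts become correlated when the envelope is rotated. It is a local quantity. The covariance may have many other reducing subspaces, arbitrarily poorly separated from one another.

For a separable covariance $\Sigma_k\otimes\Sigma_{-k}$, the gap is $\|\Sigma_{-k}\|_F^2/(2d_k)$ times the smallest squared distance between a material and an immaterial eigenvalue of $\Sigma_k$. For a nonseparable example, take
$$\Sigma=\tfrac12I+\tfrac14\,W_1\otimes\cdots\otimes W_m,$$
with $W_k$ symmetric, $W_k^2=Q_k$ and ${\rm tr}\,W_k=0$. Every mode-wise covariance $E\,\varepsilon_{(k)}\varepsilon_{(k)}^T$ is then a multiple of the identity, and says nothing about the envelopes. Yet $\gamma_k\ge(3/4)^{m-1}/32$.

Let $\mathcal K_k$ be the cone of operators whose quadratic form is $\sum_j\|[A,b_j]\|_F^2$ for some finite family of $r_k\times r_k$ matrices $b_j$ that is closed under transposition.

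**Proposition 1.**

(a) *We have $L_k\in\mathcal K_k$, $\|L_k\|\le1/2$ and $L_kP_k=0$. The operator $L_k$ commutes with left and right multiplication by $P_k$, and $\gamma_k$ is one of its eigenvalues.*

(b) *Every $L\in\mathcal K_k$ is positive semidefinite and commutes with transposition. For $t>0$ there is a centered Gaussian matrix $G$ with $E(GAG^T)=e^{-tL}A$ for all $A$. It satisfies $E\,GG^T=E\,G^TG=I$.*

## 4 Estimation

Put $N=\lfloor(n-p)/2\rfloor\ge n/4$. Let $S_1$ and $S_2$ be the second moment matrices of two disjoint groups of $N$ residuals. Define the self-adjoint operator $\widehat L_k$ by
$$\langle A,\widehat L_kA\rangle=\frac1{2d_k}\langle[A,S_1],[A,S_2]\rangle.$$
It is unbiased for $L_k$. It can be computed from the $r_k\times r_k$ matrices $\xi_{i(k)}\xi_{j(k)}^T$, so no $D\times D$ matrix is needed.

We describe two estimators. The first works under the gap condition alone. The second is much simpler, and applies when the covariance has no other reducing subspaces.

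### 4.1 List estimator

Let $\widetilde L_k$ be an element of $\mathcal K_k$ nearest to $\widehat L_k$ in operator norm. Then
$$\|\widetilde L_k-L_k\|\le2\|\widehat L_k-L_k\|.\tag{4}$$
Finding it is a semidefinite program, because $\mathcal K_k$ is a linear image of the positive semidefinite cone. Solving the program to accuracy $1/D$ changes only the constants below.

We next define a *refinement* $R_k(\Pi)$ of a projection $\Pi$ of rank $u_k$. Let $H_\tau$ be the spectral projection of $\widetilde L_k$ on $[0,\tau]$. Take the smallest $\tau\ge0$ for which $\|\Pi-H_\tau\Pi\|_F\le1/4$. Then $R_k(\Pi)$ is the projection on the $u_k$ leading eigenvectors of the symmetric matrix $H_\tau\Pi$.

> **Algorithm 1.** Carry out steps [1]–[3] for each mode $k$, and then step [4].
>
> [1] Compute $\widetilde L_k$. Start a list with an arbitrary projection of rank $u_k$.
>
> [2] For each positive eigenvalue $g$ of $\widetilde L_k$, put $t=2\log(48u_k^{5/2})/g$. Draw $\lceil r^{C_1}\rceil$ independent Gaussian matrices with $E(GAG^T)=e^{-t\widetilde L_k}A$. For each draw, form the projection $\Pi$ on its $u_k$ leading left singular vectors.
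>
> [3] Add every $R_k(\Pi)$ to the list.
>
> [4] Choose one projection $\widehat P_k$ from each list so as to maximize $\|\widehat{\mathbf P}\widehat B\|_F$. Return $\widetilde B=\widehat{\mathbf P}\widehat B$.

Here $C_1$ is a large enough constant depending on $m$ and $u$, so the running time is polynomial for fixed $m$ and $u$. The lists depend only on the residuals and the random draws. For inference we refine once more, and put
$$P_k^+=R_k(\widehat P_k),\qquad B^+=\mathbf P^+\widehat B.$$

The idea behind step [2] is that the gap makes the material and immaterial blocks of $G$ nearly independent. With inverse polynomial probability the material block is much larger than the rest, and the leading singular vectors then reveal the envelope.

### 4.2 One-step estimator

Restrict the quadratic form of $\widehat L_k$ to symmetric matrices of trace zero, and let $\widehat F_k$ be a unit eigenvector for its smallest eigenvalue. Form a list of two projections, on the $u_k$ leading eigenvectors of $\widehat F_k$ and of $-\widehat F_k$. Then apply step [4]. This needs neither a semidefinite program nor random draws.

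## 5 Finite-Sample Theory and Asymptotics

### 5.1 Consistency

The first result uses no envelope structure.

**Theorem 1.** *If $n\ge r$, then for every $\Sigma$ with $\|\Sigma\|\le1$,*
$$\big(E\|\widehat L_k-L_k\|^{2r}\big)^{1/(2r)}\le C\,\frac rn,$$
*where $C$ is an absolute constant.*

From now on, $\gamma>0$ is a lower bound on all the gaps $\gamma_k$, and
$$\rho=\frac r{n\gamma}.$$

**Theorem 2.** *If $\rho\le c$, then with probability at least $1-Ce^{-r}$ the $k$th list of Algorithm 1 contains a projection within $C\rho$ of $P_k$ in Frobenius norm, for every $k$. For all values of $\rho$,*
$$E\|\widetilde B-B\|_F^2\le C\Big\{\frac{p+\log r}n+\|B\|_F^2\min(1,\rho^2)\Big\}.$$

The estimator does not need to know $\gamma$ or $\|B\|_F$. The risk bound also holds when only the upper bound $u$ on the ranks is known, with the lists for all ranks up to $u$ pooled.

**Proposition 2.** *Theorem 2 holds for the one-step estimator if $\gamma$ is instead a lower bound, over all $k$, on the second smallest eigenvalue of $L_k$ on symmetric matrices of trace zero.*

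### 5.2 Minimax rate

Let $\mathcal C(\lambda,\gamma)$ be the set of all $(B,\Sigma,P_1,\dots,P_m)$ that satisfy (3), with the given ranks and with
$$\|B\|_F\le\lambda,\qquad\|\Sigma\|\le1,\qquad\min_k\gamma_k\ge\gamma.$$

**Theorem 3.** *Suppose that $\gamma\le c$ and $D\ge Cr\log r$. Then*
$$\inf_{\check B}\sup_{\mathcal C(\lambda,\gamma)}E\|\check B-B\|_F^2\ \asymp\ \min\Big\{\lambda^2,\ \frac{p+r}n,\ \frac{p+\log r}n+\lambda^2\rho^2\Big\},\tag{5}$$
*with constants depending only on $m$ and $u$. Moreover, for a mode with $r_k=r$,*
$$\inf_{\check P}\sup_{\mathcal C(\lambda,\gamma)}E\|\check P-P_k\|_F^2\ge c\min\Big\{1,\ \frac r{n\lambda^2},\ \rho^2\Big\}.\tag{6}$$
*The bound (6) persists if the core tensor of $B$ is any known tensor of norm $\lambda$.*

The theorem locates a transition at $n\asymp r/\gamma$. Below it, (5) is $\min\{\lambda^2,(p+r)/n\}$, which is attained from the low rank of $B$ alone. In the worst case the independence in the sparsity principle then brings no gain. Above it, and for $p\ll r$, the risk is of strictly smaller order whenever
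$$p+\log r\ll n\lambda^2\ll r/\rho^2.$$
In particular, Algorithm 1 consistently recovers signals with $n\lambda^2\gg p+\log r$, far below the level $\sqrt D$ mentioned in the Introduction.

### 5.3 Asymptotic normality

Consider a sequence of problems with $m$ and $u$ fixed, and put $\lambda=\|B\|_F$.

**Theorem 4.** *Suppose that the $u_k$th singular value of every $B_{(k)}$ is at least a fixed positive multiple of $\lambda$, that $n\lambda^2/(p+\log r)\to\infty$, and that $\rho\to0$. Then*
$$\|P_k^+-P_k\|_F=O_p(\rho),\qquad\|B^+-\widehat B_{\rm or}\|_F=O_p(\lambda\rho).$$
*Suppose also that $n\lambda^2\rho^2\to0$. Let $a\in\mathbb R^D$ be deterministic unit vectors with $a^T\mathbf P\Sigma\mathbf Pa$ bounded away from zero, and put $\widehat\sigma_a^2=N^{-1}\sum_{i\le N}\langle\mathbf P^+a,\xi_i\rangle^2$. Then for the slice $B_j$ belonging to any one predictor,*
$$\frac{\sqrt n\,\langle a,B_j^+-B_j\rangle}{\widehat\sigma_a}\ \to\ N(0,1),\qquad\frac{\widehat\sigma_a^2}{a^T\mathbf P\Sigma\mathbf Pa}\to_p1.$$

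The resulting intervals have the oracle length. By (6), the rate $\rho$ for the envelopes is optimal in this regime. The condition on $n\lambda^2\rho^2$ cannot be substantially relaxed either. If $p$ is bounded, $\rho\le1$ and $n\lambda^2\rho^2\to\infty$, the bound (10) in the Supplementary Materials shows that no estimator attains the oracle rate $1/n$ uniformly.

## 6 Discussion

Separability is not needed for the envelope gain. Its removal costs a sample size of order $r/\gamma$, which for a fixed gap is governed by the side of the image and not by the number of voxels.

The results have several limits. The errors are Gaussian and the envelope dimensions are fixed. Our proof takes $C_1$ of order $u^5+m$, so Algorithm 1 establishes polynomial-time feasibility rather than a practical procedure. The one-step estimator is the practical one, under the stronger condition of Proposition 2. The middle term of (5) is attained by rank-constrained least squares, for which we claim no efficient algorithm. Finally, the gap is measured relative to $\|\Sigma\|^2$, so it is small when a few eigenvalues dominate $\Sigma$. A version of the theory in terms of effective ranks would be useful for very smooth images.

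## Supplementary Materials

When a single mode is under discussion, we drop its index and write $s=r_k$ and $d=d_k$. For a $D\times D$ matrix $S$, the symbols $S_{ab}$, $1\le a,b\le d$, denote its $s\times s$ blocks.

We use the Davis–Kahan theorem in the form of Yu, Wang and Samworth (2015). Let $M$ and $M'$ be symmetric, and let $g$ be the gap between the $j$th and $(j+1)$th eigenvalues of $M$. Then the projections on their $j$ leading eigenvectors differ by at most $2^{3/2}\|M'-M\|_F/g$ in Frobenius norm. For $j=1$, suitably signed unit eigenvectors differ by at most $2^{3/2}\|M'-M\|/g$.

### S.1 Proof of Proposition 1

(a) We have $\|[A,\Sigma]\|_F^2=\sum_{a,b}\|[A,\Sigma_{ab}]\|_F^2$ and $\Sigma_{ba}=\Sigma_{ab}^T$, so $L\in\mathcal K$. Since $\|\Sigma-I/2\|\le1/2$, we have $\|[A,\Sigma]\|_F\le\sqrt d\,\|A\|_F$. The remaining claims follow from
$$[P,\Sigma]=0,\qquad[PA,\Sigma]=P[A,\Sigma],\qquad[AP,\Sigma]=[A,\Sigma]P.$$

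(b) Put $K=\sum_jb_jb_j^T=\sum_jb_j^Tb_j$. Expanding the quadratic form gives
$$LA=KA+AK-2\sum_jb_jAb_j^T.$$
So $L$ commutes with transposition and $LI=0$. By the Lie product formula, $e^{-tL}$ is a limit of maps of the form $A\mapsto\sum_jK_jAK_j^T$. Hence the array $(e^{-tL}E_{bb'})_{aa'}$, where the $E_{bb'}$ are matrix units, is a valid covariance $E\,G_{ab}G_{a'b'}$. Finally, $e^{-tL}$ is self-adjoint and fixes $I$, which gives $E\,GG^T=E\,G^TG=I$. ∎

### S.2 Proof of Theorem 1

For a random matrix $X$, write $|X|=(E\|X\|^{2r})^{1/(2r)}$. Define the bilinear maps
$$\Phi(S,S')=\sum_{a,b}S_{ab}\otimes S'_{ab},\qquad\Psi(S,S')=\sum_{a,b}S_{ab}S_{ab}'^{\,T}.$$
For symmetric $S$ and $S'$,
$$\langle[A,S],[A,S']\rangle={\rm tr}(A^TAS'S)+{\rm tr}(AA^TSS')-{\rm tr}(A^TSAS')-{\rm tr}(A^TS'AS).$$
The first two terms are each at most $\|A\|_F^2\|\Psi(S,S')\|$ in absolute value. The last two are each at most $\|A\|_F^2\|\Phi(S,S')\|$. With $\Delta_j=S_j-\Sigma$, it follows that
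$$\|\widehat L-L\|\le\frac1d\sum_{F\in\{\Phi,\Psi\}}\big\{\|F(\Sigma,\Delta_1)\|+\|F(\Sigma,\Delta_2)\|+\|F(\Delta_1,\Delta_2)\|\big\}.$$

*Step 1: reduction to white noise.* Add an independent $N(0,I-\Sigma)$ vector to $\xi_i$, to obtain a standard Gaussian vector $z_i$. Let $z_i'$ be an independent copy. Then
$$\xi_i\xi_i^T-\Sigma=E(z_iz_i^T-z_i'z_i'^{\,T}\mid\xi_i).$$
Also $z_iz_i^T-z_i'z_i'^{\,T}=g_ih_i^T+h_ig_i^T$, where $g_i,h_i=(z_i\pm z_i')/\sqrt2$ are independent standard Gaussian vectors.

Put $W=\sum_{i\le N}g_ih_i^T$, and let $W'$ be an independent copy. Since $W^T$ has the law of $W$, Jensen's inequality gives
$$|\widehat L-L|\le\frac4d\sum_{F\in\{\Phi,\Psi\}}\Big\{\frac{|F(\Sigma,W)|}N+\frac{|F(W,W')|}{N^2}\Big\}.\tag{7}$$
The blocks of $W$ are $W_{ab}=G_a^TH_b$, where the $G_a$ and $H_b$ are independent standard Gaussian $N\times s$ matrices.

Let $V_N=G_1^TH_1$ denote one block. Given $G_1$, it has the law of $(G_1^TG_1)^{1/2}$ times an $s\times s$ standard Gaussian matrix. The usual bound on the norm of a Gaussian matrix therefore gives
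$$|V_N|\le C\sqrt{(N+r)r}.\tag{8}$$

For pairings $\pi$ and $\sigma$ of $\{1,\dots,2r\}$, let $\ell(\pi,\sigma)\le r$ be the number of cycles in their union.

*Step 2: the quadratic terms.* Let $X=F(W,W')$, and expand $E\,{\rm tr}(XX^T)^r$ by Wick's formula. The terms are indexed by pairings $\pi,\sigma,\pi',\sigma'$ of the factors from $G,H,G',H'$, respectively. Summing over the block indices gives the factor
$$d^{\ell(\pi,\pi')+\ell(\sigma,\sigma')}\le d^{2r}.$$
Summing over all other indices gives a nonnegative number that does not depend on $d$. So the expectation is at most $d^{2r}$ times its value for $d=1$.

For $d=1$ we have $\|X\|\le\|V_N\|\,\|V_N'\|$, and $X$ has at most $s^2$ rows. Since $s^{1/r}\le2$, (8) yields
$$|F(W,W')|\le2d\,|V_N|^2\le Cd(N+r)r.$$

*Step 3: the term $\Phi(\Sigma,W)$.* Wick's formula gives
$$E\,{\rm tr}(V_NV_N^T)^r=\sum_{\pi,\sigma}N^{\ell(\pi,\sigma)}w(\pi,\sigma),$$
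where $w(\pi,\sigma)\ge0$ does not depend on $N$. For $X=\Phi(\Sigma,W)$, the same expansion gives
$$E\,{\rm tr}(XX^T)^r=\sum_{\pi,\sigma}N^{\ell(\pi,\sigma)}w(\pi,\sigma)\kappa(\pi,\sigma),$$
where
$$\kappa(\pi,\sigma)=\sum{\rm tr}\big(\Sigma_{a_1b_1}\Sigma_{a_2b_2}^T\cdots\Sigma_{a_{2r-1}b_{2r-1}}\Sigma_{a_{2r}b_{2r}}^T\big).$$
The last sum runs over indices $a$ that are constant on the pairs of $\pi$, and indices $b$ that are constant on the pairs of $\sigma$.

We claim that the absolute value of $\kappa(\pi,\sigma)$ is at most $s\,d^{2r-\ell(\pi,\sigma)}$. Read the product from left to right. Say that an index *opens* at the first position of its pair and *closes* at the second, and carry one tensor factor $\mathbb R^d$ for each open index. The sum is then the trace over $\mathbb R^s$ of a product of $2r$ operators. Each operator is an arrangement of the blocks of $\Sigma$, tensored with an identity. There are two cases.

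- If both indices open, or both close, the arrangement is a block row or a block column. Its squared norm is $\|\sum_{a,b}\Sigma_{ab}\Sigma_{ab}^T\|=\|\sum_a(\Sigma^2)_{aa}\|\le d$.
- Otherwise it is a $d\times d$ array of blocks, each of norm at most one. Its norm is at most $d$.

The first and last positions of every cycle fall in the first case. So at least $2\ell(\pi,\sigma)$ operators have norm at most $\sqrt d$, which proves the claim.

With $N'=\lceil N/d\rceil$, we obtain
$$E\,{\rm tr}(XX^T)^r\le s\,d^{2r}E\,{\rm tr}(V_{N'}V_{N'}^T)^r.$$
By (8), $|\Phi(\Sigma,W)|\le C(\sqrt{Ndr}+dr)$.

*Step 4: the term $\Psi(\Sigma,W)$.* For unit vectors $x,y\in\mathbb R^s$,
$$x^T\Psi(\Sigma,W)y=\sum_{i\le N}g_i^T(yx^T)\Sigma h_i.$$
This Gaussian bilinear form has a coefficient matrix of Frobenius norm at most $\sqrt{Nd}$ and operator norm at most one. By the Hanson–Wright inequality, its $L^{2r}$ norm is at most $C(\sqrt{Ndr}+r)$. Taking $x$ and $y$ in $1/4$-nets of size $9^s$ gives the same bound for $|\Psi(\Sigma,W)|$, with a larger $C$.

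Substituting these bounds in (7) gives
$$|\widehat L-L|\le C\Big\{\sqrt{\frac r{Nd}}+\frac rN+\frac{r^2}{N^2}\Big\}.$$
Since $N\ge n/4\ge r/4$ and $d\ge D/r\ge n/r$, every term is at most $Cr/n$. ∎

### S.3 Three lemmas

In Lemmas 1 and 2, $u$ and $\gamma$ stand for $u_k$ and $\gamma_k$, and $\eta=\|\widetilde L-L\|$.

**Lemma 1.** *If $\eta\le c\gamma$, then with conditional probability at least $1-e^{-D}$, some projection formed in step [2] satisfies $\|\Pi-P\|_F\le1/10$.*

*Proof.* Since $\gamma$ is an eigenvalue of $L$, the operator $\widetilde L$ has an eigenvalue $g\in[\gamma/2,2\gamma]$. Take the corresponding $t$, and put
$$T=e^{-tL},\qquad\widetilde T=e^{-t\widetilde L},\qquad\theta=\frac1{48u^{5/2}}.$$
Then $e^{-t\gamma}\le\theta$. Both generators are positive semidefinite, so Duhamel's formula gives $\|\widetilde T-T\|\le t\eta$. This is at most $\theta$ when $c$ is small.

Let $v_1,\dots,v_u$ be an orthonormal basis of the range of $P$. For one draw $G$, put $\zeta=\langle P,G\rangle$ and $M=E(\zeta G)$. Then
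$$x^TMy=\sum_{j\le u}E\{(x^TGy)(v_j^TGv_j)\}=\sum_{j\le u}\langle xv_j^T,\widetilde T(yv_j^T)\rangle.$$
Define $M_0$ by the last expression, with $T$ in place of $\widetilde T$. It is symmetric and $\|M-M_0\|\le u\theta$. It has three further properties.

- $QM_0P=0$, because $T$ commutes with multiplication by $P$.
- $\|QM_0Q\|\le u\theta$, because $T$ has norm at most $e^{-t\gamma}$ on the matrices $QAP$.
- $PM_0P\succeq P/u$. Indeed, $T$ is positive semidefinite and fixes $P$, so $\langle A,TA\rangle\ge\langle A,P\rangle^2/u$. Apply this to $A=xv_j^T$ and sum over $j$.

Hence $\|M-PM_0P\|\le2u\theta$. The variance $\sigma^2=\langle P,M\rangle$ of $\zeta$ lies in $[1-u^2\theta,\,u^2]$.

Write $G=(\zeta/\sigma^2)M+G'$, where $G'$ is independent of $\zeta$. We have $E\,GG^T=E\,G^TG=I$. Jensen's inequality and the matrix Gaussian series bound (Tropp, 2015, Theorem 4.1.1) therefore give
$$E\|G'\|\le E\|G\|\le h:=\sqrt{2\log(2s)}.$$
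Consider the event that $\|G'\|\le2h$ and $\zeta\ge2h\sigma^2/(u\theta)$. Since $\sigma\le u$, its probability is at least
$$\tfrac12\Pr\{N(0,1)\ge2h/\theta\}\ge(2s)^{-C}.$$
On this event,
$$\frac{\sigma^2}\zeta\,G=PM_0P+E_0,\qquad\|E_0\|\le3u\theta=\frac1{16u^{3/2}}.$$

Let $U,\Lambda,V$ be the $u$ leading singular triples of this matrix. The entries of $\Lambda$ are at least $15/(16u)$, and $QU\Lambda=QE_0V$. So $\|QU\|_F\le1/15$, and
$$\|UU^T-P\|_F=\sqrt2\,\|QU\|_F\le1/10.$$
All draws fail with probability at most $\exp\{-r^{C_1}(2r)^{-C}\}$. This is at most $e^{-D}$ when $C_1$ is large, because $D\le r^m$. ∎

**Lemma 2.** *If $\eta\le\gamma/(20\sqrt u)$ and $\|\Pi-P\|_F\le1/10$, then $\|R(\Pi)-P\|_F\le19\sqrt u\,\eta/\gamma$.*

*Proof.* Since $LP=0$, we have $\|\widetilde LP\|_F\le\eta\sqrt u$. Thus
$$\|P-H_{\gamma/2}P\|_F\le2\eta\sqrt u/\gamma\le1/10.$$
So $\|\Pi-H_{\gamma/2}\Pi\|_F\le1/5$, and the selected threshold satisfies $\tau\le\gamma/2$.

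Let $\mathcal O$ be the projection $A\mapsto QAP+PAQ$. It commutes with $L$, and $L\succeq\gamma$ on its range. We have
$$L\,\mathcal OH_\tau-\mathcal OH_\tau\widetilde L=\mathcal O(L-\widetilde L)H_\tau.$$
The left side has norm at least $(\gamma-\tau)\|\mathcal OH_\tau\|$. Therefore $\|\mathcal OH_\tau\|\le2\eta/\gamma$.

The matrix $A=H_\tau\Pi$ thus satisfies
$$\|\mathcal OA\|_F\le2\sqrt u\,\eta/\gamma,\qquad\|A-P\|_F\le0.35.$$
Its block diagonal part $A-\mathcal OA$ is also within $0.35$ of $P$. The leading eigenprojection of that part is therefore $P$, with eigenvalue gap at least $0.3$. Apply the Davis–Kahan theorem to $A-\mathcal OA$ and $A$. ∎

**Lemma 3.** *Let $Z$ consist of $q$ independent $N(0,\Sigma)$ slices.*

(a) *For any $J$ fixed projections $\Pi_j$ on $\mathbb R^D$ of rank at most $2u^m$, we have $E\max_j\|\Pi_jZ\|_F^2\le C(q+\log J)$.*

(b) *Over all products $\mathbf\Pi$ of mode-wise projections of rank at most $2u$, we have $E\sup\|\mathbf\Pi Z\|_F^2\le C(q+r)$.*

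*Proof.* For a contraction $K$ of rank at most $(2u)^m$, the variable $\|KZ\|_F$ is a $1$-Lipschitz function of a standard Gaussian vector, with mean at most $\sqrt{q(2u)^m}$. Gaussian concentration and a union bound give (a).

For (b), bound the supremum by that of $\|Z\times_1U_1^T\cdots\times_mU_m^T\|_F$ over $r_k\times2u$ contractions $U_k$. By multilinearity, this is at most twice the maximum over $1/(2m)$-nets in operator norm. The product of the nets has at most $(1+4m)^{2umr}$ points, so the same union bound applies. ∎

### S.4 Proofs of Theorem 2 and Proposition 2

We first record an oracle inequality. The estimator $\widetilde B$ is the point nearest to $\widehat B$ in a union of subspaces. Let $B^*$ be any point of that union. Let $\zeta$ be the largest norm of the projection of $Z/\sqrt n$ on a sum of two of the subspaces. Then
$$\|\widetilde B-B\|_F^2-\|B^*-B\|_F^2\le2\langle Z/\sqrt n,\widetilde B-B^*\rangle\le2\zeta\big(\|\widetilde B-B\|_F+\|B^*-B\|_F\big).$$
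Hence
$$\|\widetilde B-B\|_F\le\|B^*-B\|_F+2\zeta.\tag{9}$$
The lists are independent of $Z$ and have at most $r^C$ elements. By Lemma 3(a), $E\zeta^2\le C(p+\log r)/n$.

Take $B^*=\mathbf P^*B$, where $P_k^*$ is the member of the $k$th list nearest to $P_k$. We always have $\|B^*-B\|_F\le\|B\|_F$, which settles the case $\rho>c$.

Now let $\rho\le c$. Then $n\ge r$, because $\gamma\le1/2$. Put $\eta_k=\|\widetilde L_k-L_k\|$. By (4), Theorem 1 and Markov's inequality, all the $\eta_k$ are at most $Cr/n$ with probability at least $1-me^{-r}$. On that event the hypotheses on $\eta$ in Lemmas 1 and 2 hold. Outside a further event of probability $me^{-D}$, the two lemmas give $\|P_k^*-P_k\|_F\le C\rho$. This proves the first assertion.

Call the exceptional event $\mathcal E$. Since $\rho\ge r/D\ge r^{1-m}$, we have $\Pr(\mathcal E)\le Ce^{-r}\le C\rho^2$. By (1),
$$E\|B^*-B\|_F^2\le C\rho^2\|B\|_F^2+\Pr(\mathcal E)\|B\|_F^2\le C\rho^2\|B\|_F^2.$$
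Substituting in (9) completes the proof of Theorem 2. Pooling the lists over ranks changes nothing in this argument.

For Proposition 2, consider the unit matrix
$$F=\frac{P-u_kI/s}{\sqrt{u_k(1-u_k/s)}}.$$
It is symmetric, has trace zero, and lies in the kernel of $L$. By the Davis–Kahan theorem, one of $\pm\widehat F$ is within $2^{3/2}\|\widehat L-L\|/\gamma$ of $F$. The leading eigenprojection of $F$ is $P$, with eigenvalue gap at least $u_k^{-1/2}$. So one of the two candidates is within $8\sqrt{u_k}\,\|\widehat L-L\|/\gamma$ of $P$. The rest of the proof is unchanged. ∎

### S.5 Proof of Theorem 3

*Upper bound.* The zero estimator has risk at most $\lambda^2$. Least squares over all tensors of multilinear rank at most $(u_1,\dots,u_m)$ has risk at most $C(p+r)/n$, by (9) with $B^*=B$ and Lemma 3(b). Theorem 2 gives the third term.

*Lower bound.* Assume that $r_1=r$, and fix coordinate projections $P_2,\dots,P_m$. Let $\mathcal V$ be the tensor product of the ranges of $Q_2,\dots,Q_m$. Its dimension is $d'\ge(3/4)^{m-1}D/r$.

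*Step 1: a prior on the covariance.* Given $P_1$, call ${\rm range}(Q_1)\otimes\mathcal V$ the *corner*. Let $D'$ be its dimension and put $h=\lfloor D'/2\rfloor$. Let $W$ vanish off the corner. On the corner, let it have Haar distributed eigenvectors, with $h$ eigenvalues $+1$, $h$ eigenvalues $-1$, and at most one eigenvalue $0$. Put
$$\Sigma=\tfrac12(I+\alpha W),\qquad0<\alpha\le\tfrac14.$$
This covariance commutes with every $P_k$, and $3I/8\preceq\Sigma\preceq I$.

For $A=Q_kAP_k$ we have $[A,W]=-WA$. The matrix $W^2$ is the projection on the corner, less at most one direction. With $d_k'=\prod_{j\ne k}(r_j-u_j)\ge3$, this gives
$$\|[A,W]\|_F^2\ge(d_k'-1)\|A\|_F^2.$$
So $\gamma_k\ge c\alpha^2$ for every $k$ and every realization of $W$. We take $\alpha^2=C\gamma$, which makes all gaps at least $\gamma$. This is allowed because $\gamma\le c$.

*Step 2: the information in the mixture.* Let $\mu_\alpha$ be the joint law of the corner components of $\sqrt2\varepsilon_1,\dots,\sqrt2\varepsilon_n$, with $W$ integrated out. Let $f$ be its density with respect to the standard Gaussian law. All divergences in this step are taken from that law. We claim that
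$$\mathcal I:=E_{\mu_\alpha}\|\nabla\log f\|^2\le100\,n^2\alpha^4.$$

For an orthogonal $h\times h$ matrix $U$, put
$$W_U=\begin{pmatrix}0&U\\U^T&0\end{pmatrix},$$
padded with a zero if $D'$ is odd. It has the same spectrum as $W$. So $\mu_\alpha$ is an average of rotations of the mixture obtained from $W_U$ with $U$ Haar distributed. The chi-square divergence is convex and invariant under rotations. With $U'$ an independent copy of $U$, a Gaussian integration gives
$$1+\chi^2(\mu_\alpha)\le E\det(I-\alpha^2W_UW_{U'})^{-n/2}=E\det(I-\alpha^2U)^{-n}.$$

By Molien's formula, the last expectation equals $\sum_ja_j\alpha^{2j}$. Here $a_j$ is the dimension of the space of $O(h)$-invariant homogeneous polynomials of degree $j$ in $n$ vectors of $\mathbb R^h$. These invariants are generated by the $n(n+1)/2$ inner products (Weyl, 1939). Hence
$$1+\chi^2(\mu_\alpha)\le(1-\alpha^4)^{-n(n+1)/2}.$$
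It follows that ${\rm KL}(\mu_\alpha)\le2n^2\alpha^4$, and this bound holds for all $\alpha\le1/2$.

The Ornstein–Uhlenbeck semigroup carries $\mu_{2\alpha}$ to $\mu_\alpha$ in time $t_0=(\log2)/2$. Along this semigroup, the derivative of the KL divergence is minus the relative Fisher information, and the latter is nonincreasing (Bakry, Gentil and Ledoux, 2014, Chapter 5). Therefore $t_0\mathcal I\le{\rm KL}(\mu_{2\alpha})\le32n^2\alpha^4$, which proves the claim.

*Step 3: a hypercube of envelopes.* Put $s=r-u_1$, and let $e_1,\dots,e_r$ be the coordinate vectors. For $\vartheta\in\{-a,a\}^s$, placed in the last $s$ coordinates, and with $sa^2\le1/2$, define
$$v_\vartheta=\sqrt{1-sa^2}\,e_1+\vartheta.$$
Let $P_1(\vartheta)$ be the projection with orthonormal basis $v_\vartheta,e_2,\dots,e_{u_1}$.

Fix any core tensor of norm $\lambda$, ordered so that its first mode-1 slice is the largest. Let $B_\vartheta$ have this core, with the basis above in mode 1 and fixed bases in the other modes. Then
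$$\frac\lambda{\sqrt u}\|\vartheta-\vartheta'\|\le\|B_\vartheta-B_{\vartheta'}\|_F\le\lambda\|\vartheta-\vartheta'\|.$$
Since $\langle v_\vartheta,v_{\vartheta'}\rangle\ge0$, we also have $\|P_1(\vartheta)-P_1(\vartheta')\|_F\ge\|\vartheta-\vartheta'\|$.

Draw $\Sigma$ from the prior of Step 1 for $P_1(\vartheta)$. We bound the Hellinger distance, taken as the $L^2$ distance between root densities, between the laws of the data at two neighboring vertices. We change the mean first and the noise law second.

Changing the mean costs at most $C\sqrt n\,\lambda a$. This follows by conditioning on $W$ and using $\Sigma\succeq3I/8$.

The two noise laws differ by a mode-1 rotation through an angle at most $\pi a$. The rotation takes place in the plane of $v=v_\vartheta$ and a unit vector $w$ in the range of $Q_1(\vartheta)$. Let $y_v$ and $y_w$ be the slices of the scaled noise along $v$ and $w$, restricted to $\mathcal V$. The density $f$ depends only on the corner. So the score for this rotation is
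$$\pm\langle\nabla_{y_w}\log f,\ y_v\rangle.$$
Now $y_v$ is standard Gaussian and independent of the corner. Also, $f$ is invariant under rotations of the range of $Q_1(\vartheta)$. The variance of the score is therefore
$$E\|\nabla_{y_w}\log f\|^2=\mathcal I/s.$$
Rotations act isometrically on $L^2$, so changing the noise law costs at most
$$\frac{\pi a}2\sqrt{\mathcal I/s}\le\frac{Can\gamma}{\sqrt r}.$$

Choose
$$a=c\min\Big\{\frac1{\sqrt r},\ \frac1{\sqrt n\,\lambda},\ \frac{\sqrt r}{n\gamma}\Big\}.$$
Neighboring vertices are then within total variation $1/2$ of each other. By Assouad's lemma, every estimator of $\vartheta$ has Bayes risk at least $csa^2$.

An estimator of $P_1$ or of $B$ yields an estimator of $\vartheta$ by taking the nearest vertex. The prior is supported in $\mathcal C(\lambda,\gamma)$. This proves (6), and also
$$\inf_{\check B}\sup E\|\check B-B\|_F^2\ge c\min\{\lambda^2,\ r/n,\ \lambda^2\rho^2\}.\tag{10}$$

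*Step 4: the term $(p+\log r)/n$.* The condition $D\ge Cr\log r$ gives $d'\ge8\log r$. By the Gilbert–Varshamov bound, there are words $w_1,\dots,w_r\in\{0,1\}^{d'}$ at pairwise Hamming distance at least $d'/4$. Let $\Sigma$ be diagonal. Give it the entry $\{1+w_i(b)\}/4$ at the coordinate $(i,b)$ of $\mathbb R^r\otimes\mathcal V$, and the entry $1$ elsewhere.

Each $L_k$ is then diagonal in the basis of matrix units. The distance between the words gives $\gamma_1\ge c$ for every coordinate projection $P_1$. For $k\ge2$, a material slice and an immaterial slice of the diagonal differ by at least $1/2$ on a fixed fraction of their entries. So $\gamma_k\ge c$ as well.

Fix unit vectors $f_k$ in the ranges of $P_k$, $k\ge2$. Every tensor
$$e_i\circ f_2\circ\cdots\circ f_m\circ\beta,\qquad i\le r,\quad\beta\in\mathbb R^p,\quad\|\beta\|\le\lambda,$$
belongs to the class with this $\Sigma$, and $I/4\preceq\Sigma\preceq I$.

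Fixing $i$ gives a Gaussian location problem on a ball in $\mathbb R^p$. Its minimax risk is at least $c\min(\lambda^2,p/n)$.

Next fix $\beta$ with $\|\beta\|^2=\min\{\lambda^2,(\log r)/(100n)\}$, and let $i$ vary. The $r$ hypotheses are at squared distance $2\|\beta\|^2$, with KL divergences at most $4n\|\beta\|^2$. Fano's inequality gives the bound $c\min\{\lambda^2,(\log r)/n\}$.

The sum of these two bounds and (10) is at least a constant multiple of the right side of (5). ∎

### S.6 Proof of Theorem 4

Since $\rho\to0$ and $n\le r^m$, both $r$ and $n/r$ tend to infinity. Theorem 2 gives $\|\widetilde B-B\|_F=o_p(\lambda)$.

We have $(I-\widehat P_k)\widetilde B_{(k)}=0$, and the columns of $B_{(k)}$ span the range of $P_k$. Writing $\sigma_{u_k}$ for the $u_k$th singular value,
$$\frac{\sigma_{u_k}(B_{(k)})}{\sqrt2}\,\|\widehat P_k-P_k\|_F\le\|(I-\widehat P_k)B_{(k)}\|_F\le\|\widetilde B-B\|_F.$$
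So $\|\widehat P_k-P_k\|_F\le1/10$ with probability tending to one. Lemma 2 and Theorem 1 then give $\|P_k^+-P_k\|_F=O_p(\rho)$.

Next,
$$B^+-\widehat B_{\rm or}=(\mathbf P^+-\mathbf P)(B+Z/\sqrt n).$$
In this expression $Z$ may be replaced by its projection on the sum of the ranges of $\mathbf P^+$ and $\mathbf P$. That sum is one of at most $r^C$ subspaces determined by the lists and the residuals, and these subspaces are independent of $Z$. By Lemma 3(a) and (1),
$$\|B^+-\widehat B_{\rm or}\|_F=O_p(\rho)\Big\{\lambda+O_p\Big(\sqrt{\frac{p+\log r}n}\Big)\Big\}=O_p(\lambda\rho).$$

The variable $\sqrt n\langle a,\widehat B_{{\rm or},j}-B_j\rangle$ is exactly $N(0,a^T\mathbf P\Sigma\mathbf Pa)$. If $n\lambda^2\rho^2\to0$, replacing $\widehat B_{\rm or}$ by $B^+$ changes it by $o_p(1)$.

Finally, $(\mathbf P^+-\mathbf P)a$ has norm $O_p(\rho)$, and its multilinear ranks are at most $2u$. Apply Lemma 3(b) to $\xi_1,\dots,\xi_N$. It shows that $\widehat\sigma_a$ differs from $(N^{-1}\sum_i\langle\mathbf Pa,\xi_i\rangle^2)^{1/2}$ by
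$$O_p\big(\rho\sqrt{1+r/N}\big)=o_p(1).$$
The law of large numbers and Slutsky's lemma complete the proof. ∎
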